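# Sharp Critical Velocity for Vortex and Vortex Pair Creation in Trapped Bose Condensates

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We evaluate the Landau criterion for a harmonically trapped Bose condensate from the Gross-Pitaevskii energy, without restricting the form of the excitation. In the Thomas-Fermi limit we obtain the exact leading-order critical velocity for two-dimensional traps of any anisotropy and for spherical traps. For all other three-dimensional traps we obtain bounds that differ by a factor below 1.52. We also find in closed form the critical velocity of a symmetric vortex pair at any separation, and compare it with the earlier analytical estimate and with experiment.

## I. Introduction

Stirring with a laser beam is a standard test of superfluidity in trapped Bose condensates [1,2]. The oldest benchmark for such experiments is Landau's ratio of excitation energy to impulse,

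$$v_c=\inf\frac{\Delta E}{I},\tag{1.1}$$

which Feynman applied to vortices in a channel [3]. Crescimanno, Koay, Peterson and Walsworth [4] applied it to a vortex pair of separation $d$ near the center of an isotropic two-dimensional trap. For atomic mass $M$, healing length $\xi$ and Thomas-Fermi (TF) radius $R$, their estimate is

$$v\approx\frac{\hbar}{Md}\,\frac{\ln(d/\xi)}{\ln\big(4R/(\sqrt e\,d)\big)},\qquad \xi<d<R/2 .\tag{1.2}$$

This rests on one trial wavefunction and has no error control. It also takes the impulse to be the integral of the modulus of the momentum density. With that choice the minimum in Eq. (1.1) over all states is zero, as a slow boost of the cloud shows.

Later work extended the trial-function study of trapped pairs [5], and examined the distinct question of when steady flow past a given obstacle breaks down [6]. Rigorous energetic thresholds are known for rotation [7]. Closest to this paper, Baldo, Jerrard, Orlandi and Soner [8] characterized the threshold for one prescribed forcing by a dual norm; a related "isoflux" problem arises in superconductors [9]. To our knowledge, Eq. (1.1) has not been evaluated over all states of a finite trapped cloud.

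We do so here, with an impulse that reduces to Feynman's for a pair in a uniform gas. Let $R_1\le R_2\le R_3$ be the TF radii and $L=\ln(R_1/\xi)$. We take $L\to\infty$ at fixed trap shape, and $\simeq$, $\lesssim$ denote relations that hold up to a factor $1+o(1)$. In two dimensions, for any anisotropy,

$$v_c\simeq\frac34\,\frac{\hbar}{MR_1}\,L .\tag{1.3}$$

A pair placed symmetrically on the short axis, with $s=d/2R_1<1$, has the critical velocity

$$v_{\rm pair}\simeq\frac{\hbar}{MR_1}\,\frac{(1-s^2)\ln(d/\xi)}{2\min\{s-s^3/3,\ \ 2/3-s+s^3/3\}} .\tag{1.4}$$

In three dimensions the intermediate radius sets the scale:

$$\frac{8}{3\pi}\frac{\hbar L}{MR_2}\Big[1+\Big(\frac{32R_1}{9\pi R_2}\Big)^2\Big]^{-1/2}\lesssim v_c\lesssim\frac{8}{3\pi}\frac{\hbar L}{MR_2}.\tag{1.5}$$

The bounds merge for flat clouds, and we prove that the upper one is exact for a sphere.

Section II defines the model and the impulse. Section III reduces Eq. (1.1) to a geometric problem. Sections IV and V treat that problem in two and three dimensions. Section VI compares the results with Ref. [4] and with experiment.

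## II. Model of the Trapped Condensate and Its Impulse

We work in $D=2$ or $3$ dimensions, with chemical potential $\mu$ and $\xi=\hbar/\sqrt{2M\mu}$. Lengths are measured in $R_1$, velocities in $\hbar/MR_1$, and densities in the central TF density. With $\epsilon=\xi/R_1$ and $a_i=R_i/R_1$, the Gross-Pitaevskii functional is

$$E-\mu N=\int\Big[\frac12|\nabla\psi|^2+\frac{|\psi|^4-2\rho|\psi|^2}{4\epsilon^2}\Big],\qquad \rho=1-\sum_i\frac{x_i^2}{a_i^2}.\tag{2.1}$$

Its positive minimizer $\eta$ solves $-\epsilon^2\nabla^2\eta=(\rho-\eta^2)\eta$. Writing $\psi=\eta u$ and using this equation, one finds the exact excitation energy of a state with the same $N$ [7,10]:

$$\Delta E=\int\Big[\frac{\eta^2}{2}|\nabla u|^2+\frac{\eta^4}{4\epsilon^2}(1-|u|^2)^2\Big].\tag{2.2}$$

The momentum density is $p=\eta^2j$, where $j={\rm Im}(u^*\nabla u)$. We will often use $|{\rm curl}\,j|\le|\nabla u|^2$.

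In Landau's argument, an environment moving with velocity $vw$ makes $\Delta E-v\int w\cdot p$ the relevant energy. The pattern $w$ is a translation in a pipe, or a rotation in a round bucket. In both cases it carries the equilibrium density into itself. We allow every pattern with this property and define

$$I=\sup\Big\{\int w\cdot p\ :\ |w|\le1,\ \ \nabla\cdot(\eta^2w)=0\Big\}=\inf_\phi\int|p-\eta^2\nabla\phi| .\tag{2.3}$$

The two forms are equal by $L^1$–$L^\infty$ duality. The second shows that $I$ is the impulse of Ref. [4] after potential flow has been optimally subtracted. For point vortices it is a weighted form of the minimal connection of Brezis, Coron and Lieb [11].

*We define $v_c$ by Eqs. (1.1), (2.2) and (2.3), with the infimum over all states of finite energy and the given $N$.* It is thus the largest speed at which the ground state is the energy minimum for every allowed pattern.

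We need two properties of $\eta$. Throughout, $K$ denotes constants that depend only on the trap shape (and on $s$ for pairs), $\rho_+=\max(\rho,0)$, and $\delta=L^{-2}$. The first property is

$$|\eta^2-\rho_+|\le K\epsilon^{2/3}\quad\text{everywhere}.\tag{2.4}$$

To see this, take a ball of radius $r=\epsilon^{2/3}$ about any point $x_0$. Its lowest Dirichlet mode, with peak value $c$, is a subsolution if $c^2\le\min\rho-K\epsilon^2/r^2$. The function $c/(1-|x-x_0|^2/r^2)$ is a supersolution if $c^2\ge\max\rho_++K\epsilon^2/r^2$. The comparison principle gives Eq. (2.4).

Second, $\eta$ is log-concave because the trap is convex (Ref. [12], Proposition 2.2, whose proof applies in any dimension). Being even, $\eta$ therefore decreases along rays. Let $\delta^2\le\sigma\le\delta$. By Eq. (2.4), $\eta^2$ falls by half within a distance $K\sigma$ beyond the surface $\rho=\sigma$. Log-concavity repeats this fall at every further step, so

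$$|x|\int_1^\infty\eta^2(tx)\,t\,dt\le K\sigma\,\eta^2(x)\quad\text{wherever }\rho(x)\le\sigma .\tag{2.5}$$

Two remarks simplify the trial states used below. Their norm can be corrected by a factor $1+O(\epsilon^2)$, with negligible effect. Also, if $\beta$ is divergence-free and $|\beta|\le\rho_+$, then for $\sigma=K\epsilon^{2/3}$ the field $(1-\sigma)\beta(x/\sqrt{1-\sigma})$ is bounded by $\eta^2$. To leading order, any such $\beta$ can therefore serve as $\eta^2w$.

## III. Reduction of the Landau Criterion to a Geometric Constant

Let $\Lambda$ be the smallest number with the following property. *Every divergence-free field $\beta$, compactly supported inside the TF cloud and obeying $|\beta|\le\rho_+$, equals ${\rm curl}\,B$ in all space for some $B$ with $|B|\le\Lambda\rho_+$.* In two dimensions $B$ is normal to the plane and is a stream function. By duality [13], $\Lambda$ measures the weighted area needed to span a vortex line per unit of its weighted length.

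We show that, uniformly over all states,

$$I\le(2\Lambda+o(1))\frac{\Delta E}{L},\qquad\text{and hence}\qquad v_c\gtrsim\frac{L}{2\Lambda}.\tag{3.1}$$

The method adapts the Jacobian estimate of Jerrard and Soner [14]. Here every error must be proportional to $\Delta E$, so that weak excitations such as phonons and surface waves are covered.

**A planar estimate.** Put $\kappa=\epsilon/\delta^2$ and $e=\frac12|\nabla u|^2+(1-|u|^2)^2/4\kappa^2$. Let $Q$ be a disk of radius at most 1, and $F=\int_Qe$. If $\chi$ vanishes outside $Q$, with $|\chi|\le1$ and $|\nabla\chi|\le L^{18}$, then

$$\Big|\int\chi\,{\rm curl}\,j\Big|\le(2+o(1))\frac FL .\tag{3.2}$$

By density we may take $u$ smooth. If $F\ge L^{40}$, integration by parts bounds the left side by $L^{18}\int_Q|u||\nabla u|\le KL^{18}(\sqrt F+\kappa F)\le KF/L^2$.

If $F<L^{40}$ we use the vortex-ball theorem (Ref. [15], Theorem 4.1, with $\alpha=1/2$), which states the following. For small $\kappa$, $F\le\kappa^{-1/2}$ and $\kappa^{1/4}<r<1$, there are disjoint closed disks of total radius $r$ that cover the set $|u|\le1/2$, except within $\kappa$ of the rim of $Q$. Let $n_i$ be the winding numbers about the disks that avoid this strip, and $n=\sum|n_i|$. Then $n\le KF/|\ln\kappa|$ and, if $n\ne0$, $F\ge\pi n[\ln(r/n\kappa)-K]$. With $r=L^{-20}$ this gives $\pi n\le(1+o(1))F/L$.

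Now let $\tilde j$ be the current of $u/\max(|u|,1/2)$. It obeys

$$|j-\tilde j|\le2\big|1-|u|^2\big|\,|\nabla u|\le3\kappa e .$$

Its curl vanishes where $|u|\ge1/2$, is at most $4|\nabla u|^2$ elsewhere, and integrates to $2\pi n_i$ over the disk with center $x_i$. On the strip and the disks that meet it, $|\chi|\le(2r+\kappa)\|\nabla\chi\|_\infty$. Therefore

$$\Big|\int\chi\,{\rm curl}\,j-2\pi\sum_in_i\chi(x_i)\Big|\le K\|\nabla\chi\|_\infty\Big[\kappa F+(r+\kappa)\int_{Q\cap\{|u|<1/2\}}|\nabla u|^2\Big].\tag{3.3}$$

The right side is at most $KF/L^2$, which proves Eq. (3.2).

**The bulk.** Suppose that $|B|\le\rho_+$, $|\nabla B|\le K\delta^{-4}$, and $B=0$ where $\rho<\delta^3/2$. We claim that

$$\Big|\int B\cdot{\rm curl}\,j\Big|\le(2+o(1))\frac{\Delta E}{L}.\tag{3.4}$$

Let $\chi$ equal 1 up to radius $(1-\delta)\delta^8$ and fall linearly to zero at radius $\delta^8$. Insert $1=\int\chi(x-y)\,dy/\int\chi$ in the integral. Replacing $B(x)$ by $B(y)$ costs at most $K\delta^4\int_{\rho\ge\delta^3/4}|\nabla u|^2\le K\delta\,\Delta E$.

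Slice the ball about $y$ by planes normal to $B(y)$ and apply Eq. (3.2) in each slice. In this ball $\eta^2=(1+o(1))\rho(y)\ge\delta^4$. Hence $\rho(y)e$ is at most $1+o(1)$ times the integrand of Eq. (2.2). The integration over $y$ counts each point with weight $1+o(1)$, and Eq. (3.4) follows.

**The edge.** Let $\beta=\eta^2w$ for an allowed pattern. Away from the origin $\beta={\rm curl}\,B_{\rm out}$, where

$$B_{\rm out}(x)=-\int_1^\infty\beta(tx)\times x\ t^{D-2}\,dt .$$

Let $\Theta$ equal 1 for $\rho\le\delta^2$ and 0 for $\rho\ge\delta$, and be linear in $\ln\rho$ between. Eq. (2.5) gives $|\Theta B_{\rm out}|\le K\delta\eta^2$. Since $\eta^2j$ is integrable we may integrate by parts, and

$$\Big|\int{\rm curl}(\Theta B_{\rm out})\cdot j\Big|\le K\delta\,\Delta E .\tag{3.5}$$

The remainder of $\beta$ is $\beta_{\rm in}=(1-\Theta)\beta-\nabla\Theta\times B_{\rm out}$. It is divergence-free and supported in $\rho\ge\delta^2$. By Eq. (2.5) with $\sigma=\rho(x)$, its second term is at most $K\eta^2/|\ln\delta|$. Thus $|\beta_{\rm in}|\le(1+o(1))(\rho-\delta^3)_+$.

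The weight $(\rho-\delta^3)_+$ describes a slightly smaller copy of the cloud. Hence $\beta_{\rm in}={\rm curl}\,B$ with $|B|\le(\Lambda+o(1))(\rho-\delta^3)_+$. Average $B$ smoothly over shifts $|h|\le\delta^4$. The result, divided by $\Lambda+o(1)$, meets the conditions of Eq. (3.4). The error made in averaging is controlled by

$$\beta_{\rm in}(x)-\beta_{\rm in}(x-h)={\rm curl}\int_0^1\beta_{\rm in}(x-th)\times h\,dt ,$$

and contributes at most $K\delta^4\int_{\rho\ge\delta^3/2}|\nabla u|^2\le K\delta\,\Delta E$. Since $\delta=o(1/L)$, this proves Eq. (3.1).

## IV. The Vortex Pair Critical Velocity in Two Dimensions

We begin with $\Lambda$. Here $\beta$ has a stream function $\zeta$ that vanishes outside the cloud and obeys $|\nabla\zeta|\le\rho$ inside. Put $H^2=1-x_2^2/a_2^2$ and $h=|x_1|/H$. Integrating outward along $x_1$ gives

$$\frac{|\zeta|}{\rho}\le\frac{H(1-h)(2+h)}{3(1+h)}\le\frac23 .\tag{4.1}$$

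So $\Lambda\le2/3$, and $v_c\gtrsim3L/4$.

For the converse take a central vortex, $u=\min(r/\epsilon,1)e^{i\theta}$, which has $\Delta E=\pi L+O(1)$. Define

$$g(r)=r-r^3/3 .$$

The stream function $\zeta=2/3-g(r)$, for $r\le1$, is allowed at any anisotropy because $1-r^2\le\rho$. It gives $I\gtrsim2\pi\zeta(0)=4\pi/3$. This establishes Eq. (1.3).

Next we consider a pair at $x_\pm=(\pm s,0)$. Its impulse is governed by the largest allowed value of $\zeta(x_+)-\zeta(x_-)$. Integrating along the axis, either between the cores or outward from each, bounds this by $2m(s)$, where

$$m(s)=\min\{g(s),\ 2/3-g(s)\}.\tag{4.2}$$

The two branches meet at $s_*=2\sin(\pi/18)=0.347\ldots$, where $g=1/3$.

To attain the bound, measure length in the unit disk by $(1-r^2)|dx|$. Let $\zeta$ be ${\rm sign}(x_1)$ times the distance to the union of the rim and the line $x_1=0$. We must show that this distance is $m(s)$ at $x_+$, that is, that no curved path is shorter. Moving along the axis from $s$ to $s_*$ costs $1/3-m(s)$. By the triangle inequality it suffices to show that every path from $(s_*,0)$ to that set has length at least $1/3$.

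This is clear if the path meets the rim or the origin. Otherwise its polar angle changes by at least $\pi/2$. Let $k$ be the minimum of $f(r)=r(1-r^2)$ along the path. The Cauchy-Schwarz inequality gives

$$(1-r^2)|dx|\ge k|d\theta|+\sqrt{f^2-k^2}\,\frac{|dr|}{r}.\tag{4.3}$$

The value $k$ is taken either at the least radius $r_0\le s_*$ or at a greatest radius $r_1>1/\sqrt3$.

In the first case the length is at least

$$W(k)=\frac{\pi k}{2}+\int_{r_0(k)}^{s_*}\sqrt{f^2-k^2}\,\frac{dr}{r},\qquad W(0)=\frac13 .$$

Put $f_*=f(s_*)$ and $k=f_*\sin\alpha$. For $r\le s_*$ we have $f/(rf')=1+2r^2/(1-3r^2)\le1+f^2/f_*^2$. This holds because $2r^2/[(1-3r^2)f^2]$ is increasing and $2s_*^2/(1-3s_*^2)<1$. Consequently

$$W'(k)\ge\frac\pi2-\int_k^{f_*}\frac{k\,(1+f^2/f_*^2)\,df}{f\sqrt{f^2-k^2}}=\alpha-\sin\alpha\cos\alpha\ge0 ,$$

so $W\ge1/3$.

In the second case use $\sqrt{f^2-k^2}\ge f-k$ and $\pi/2+\ln s_*>1/2$. The length is then at least $g(r_1)-1/3+f(r_1)/2$. This function is concave, exceeds $1/3$ at $r_1=1/\sqrt3$, and equals $1/3$ at $r_1=1$. The bound $2m(s)$ is therefore attained.

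Now take the state $u=\min(r_+/\epsilon,1)\min(r_-/\epsilon,1)e^{i(\theta_+-\theta_-)}$, with polar coordinates centered at $x_\pm$. Its phase gradient has modulus $2s/(r_+r_-)$, and its vorticity lies in the two cores. For all $s\gg\epsilon$ bounded away from 1,

$$\Delta E\simeq2\pi(1-s^2)\ln(2s/\epsilon),\qquad I\simeq4\pi m(s).\tag{4.4}$$

The ratio is Eq. (1.4).

At fixed $s$ no other pair state does better. By a pair state we mean any $u$ with $|u|\ge1/2$ outside two disks of radius $\delta$ about $x_\pm$, and winding numbers $\pm1$ about them. The derivation of Eq. (3.3) applies with these two disks and with $Q=\{\rho>\delta^2\}$. Take $\chi=(1-\Theta)\zeta$, where $\zeta$ is the stream function of $\eta^2w$, and use Eq. (3.5). This gives

$$I\le4\pi m(s)+o(1)+K\delta\,\Delta E .$$

Next take a fixed smooth $\chi$, supported inside the cloud, with $|\chi|\le\rho_+$ and $\chi(x_\pm)=\pm(1-s^2)$. Eqs. (3.3) and (3.4) give $\Delta E\gtrsim2\pi(1-s^2)L$. Together these bounds show that $\Delta E/I$ is asymptotically no smaller than Eq. (1.4).

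The coefficient $(1-s^2)/2m(s)$ decreases for $s<s_*$ and increases for $s>s_*$. The most favorable symmetric pair thus has

$$d=4R_1\sin\frac{\pi}{18},\qquad v_{\rm pair}\simeq\frac32\Big(2\cos\frac\pi9-1\Big)\frac{\hbar L}{MR_1}=1.319\ldots\frac{\hbar L}{MR_1}.\tag{4.5}$$

## V. Vortex Lines in Three-Dimensional Traps

**A straight line.** A vortex along the shortest axis, with the core profile used above, has $\Delta E\lesssim\pi L\int\rho_+(x_1,0,0)\,dx_1=4\pi L/3$. Put $q^2=x_2^2/a_2^2+x_3^2/a_3^2$ and, inside the cloud, take

$$\beta={\rm curl}(\zeta e_1),\qquad\zeta=a_2\int_q^{\sqrt{1-x_1^2}}(1-x_1^2-q'^2)\,dq' .$$

Then $|\beta|\le\rho$, and $I\gtrsim2\pi\int\zeta(x_1,0,0)\,dx_1=\pi^2a_2/2$. This gives the upper bound in Eq. (1.5).

**Any ellipsoid.** For the lower bound we use a weighted, dual form of the cut-and-push construction known for boxes [16]. The symbol $\perp$ refers to the $(x_2,x_3)$ plane. Put

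$$H^2=1-q^2,\qquad h=x_1/H,\qquad\rho=H^2(1-h^2).$$

The column current $J=\int\beta_\perp dx_1$ is divergence-free, with $|J|\le4H^3/3$. Write $J={\rm curl}(Ze_1)$, with $Z=0$ outside the cloud. The substitution $1-t^2=(1-c^2)(1-t'^2)$ shows that $\int_c^1(1-t^2)^{3/2}dt\le(3\pi/16)(1-c^2)^{5/2}$ for $0\le c\le1$. Integrating outward along $x_2$ therefore gives $|Z|\le\pi a_2H^4/4$.

Let $P=(2+3h-h^3)/4$, extended by 0 below the cloud and 1 above it, and define

$$Y=\int_{-\infty}^{x_1}\beta_\perp\,dx_1'-PJ,\qquad B=Y\times e_1+Z\nabla P .\tag{5.1}$$

Since $\nabla\cdot\beta=0$, the curl of the first term of $B$ is $\beta-J\,\partial_1P+(J\cdot\nabla_\perp P)e_1$. The curl of the second is $J\,\partial_1P-(J\cdot\nabla_\perp P)e_1$. Hence ${\rm curl}\,B=\beta$, and $B$ vanishes outside the cloud.

We have $Y=(1-P)\int_{-\infty}^{x_1}\beta_\perp-P\int_{x_1}^\infty\beta_\perp$ and $16P(1-P)=(1-h^2)^2(4-h^2)$. It follows that

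$$|Y|\le\tfrac83H^3P(1-P)\le\tfrac23\rho H(1-h^2).$$

Also $\partial_1h=1/H$ and $|\nabla_\perp h|\le|h|q/(a_2H^2)$. Using $H^2+q^2=1$, we find

$$|B_1|\le\frac{3\pi}{16}a_2\rho,\qquad|B_\perp|\le\frac23\rho H(1-h^2)+\frac{3\pi}{16}\rho\,q|h|\le\frac23\rho .$$

Thus $\Lambda^2\le(3\pi a_2/16)^2+4/9$. With Eq. (3.1), this is the lower bound in Eq. (1.5).

**The sphere.** When all $a_i=1$ we can do better:

$$\Lambda\le\frac{3\pi}{16}.\tag{5.2}$$

On a round sphere, sharp fillings are obtained by averaging cones [17]. We lift our problem to such a sphere and estimate the distortion this causes. By mollifying and taking a weak limit we may assume that $\beta$ is smooth; mollifying preserves $|\beta|\le\rho$ because $\rho$ is concave. Put $w=\beta/\rho$.

Let $S$ be the unit sphere in $\mathbb R^3\times\mathbb R^4$, with points $y=(y',y'')$ and $t_y=|y''|=\sqrt{\rho(y')}$. Its uniform measure projects to $2\pi^2\rho\,d^3y'$. The field

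$$X(y)=\Big(w(y'),\ -\frac{(w\cdot y')\,y''}{t_y^2}\Big)$$

is tangent to $S$ and invariant under $O(4)$. It is divergence-free, as one sees by testing against invariant functions.

The Green function of $-\nabla_S^2+4$, with $z=\hat x\cdot y$, is

$$G(z)=\frac{2-z}{16\pi^3(1-z)^2},\qquad G'(z)=\frac{3-z}{16\pi^3(1-z)^3}.\tag{5.3}$$

Indeed $(1-z^2)G''-6zG'=4G$, and the singularity has unit strength. Set $U(\hat x)=\int G(\hat x\cdot y)X(y)\,dy$, component by component.

An expression $\varphi(\hat x\cdot y)\,\hat x\cdot X(y)$ is a derivative along $X$, so it integrates to zero over $y$. The choices $\varphi=G$ and $\varphi=zG'$ show that $U$ is tangent and divergence-free. On such fields the Hodge Laplacian of $S$ is the tangential part of $-\nabla_S^2+4$ applied to the components. Hence $d^*dU=X$.

By invariance, $U$ is the lift of a one-form $U_0$ on the ball. The metric induced there is $\gamma=1+xx^T/\rho$, with determinant $1/\rho$. Testing $d^*dU=X$ against the lift of any smooth field $V$ on $\mathbb R^3$ gives

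$$\int\rho^2\,(\gamma\,{\rm curl}\,U_0)\cdot{\rm curl}\,V=\int\beta\cdot V .$$

So $B=\rho^2\gamma\,{\rm curl}\,U_0$, extended by zero, has curl $\beta$.

Fix a point $x$ and a unit vector $\tau$. Let $b$ be the distance from the origin to the line through $x$ along $\tau$. Put $t=\sqrt{\rho(x)}$ and $\hat x=(x,te_4)$. Let $\nu_1,\nu_2$ be an orthonormal basis of the plane $\mathcal N\subset\mathbb R^3\times\mathbb Re_4$ orthogonal to $\hat x$ and to the lift $(\tau,-x\cdot\tau/t)$ of $\tau$. We choose $\nu_2$ in $\mathbb R^3$. The orthogonality conditions then give

$$c^2\equiv(\nu_1\cdot e_4)^2=\frac{t^2b^2}{1-b^2}.$$

Since $\rho\,\tau\cdot\gamma\tau=1-b^2$, we have

$$|B\cdot\tau|=\rho\sqrt{1-b^2}\,|dU(\nu_1,\nu_2)|,\qquad dU(\nu_1,\nu_2)=\int G'\,X\cdot\ell\ dy ,\tag{5.4}$$

where $\ell=y_1\nu_2-y_2\nu_1$ and $y_i=y\cdot\nu_i$. Write $y_4=y\cdot e_4$. From $|w|\le1$ and $\ell\cdot y=0$,

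$$(X\cdot\ell)^2\le|\ell'|^2+(\ell''\cdot y'')^2\,(t_y^{-2}+t_y^{-4})\le|\ell|^2+\frac{c^2y_2^2y_4^2}{t_y^4}.\tag{5.5}$$

Now write $y=\hat x\cos\vartheta+\omega\sin\vartheta$, with $\omega$ a unit vector orthogonal to $\hat x$. The mean of $|\omega_{\mathcal N}|$ over directions is $8/15$, so

$$\int G'|\ell|\,dy=\frac8{15}\cdot\frac1{16}\int_0^\pi(3-\cos\vartheta)(1+\cos\vartheta)^3\,d\vartheta=\frac{3\pi}{16}.$$

Let $\langle\cdot\rangle$ be the average with weight $G'|\ell|$. Jensen's inequality and Eq. (5.5) give

$$|dU(\nu_1,\nu_2)|\le\frac{3\pi}{16}\sqrt{1+c^2T},\qquad T=\Big\langle\frac{y_2^2}{|\ell|^2}\,\frac{y_4^2}{t_y^4}\Big\rangle .\tag{5.6}$$

If $t^2T\le1$, then $1+c^2T\le1/(1-b^2)$, and Eqs. (5.4) and (5.6) yield Eq. (5.2). It remains to verify this inequality.

In the average, $\vartheta$ and $\omega$ are independent. The density of $\vartheta$ is

$$f_0\cos^4(\vartheta/2)\,[1-\sin^4(\vartheta/2)],\qquad f_0=\frac{128}{45\pi}.$$

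Let $\omega_\perp$ be the part of $\omega$ in $\mathbb R^4$ orthogonal to $e_4$. Then $|\omega_\perp|^2$ has the Beta$(3/2,2)$ distribution, so $\langle|\omega_\perp|^{-2}\rangle=5$. At fixed $\vartheta$ and $\omega_\perp$, the factor $y_2^2/|\ell|^2$ averages to $1/2$.

Put $t=\sin\alpha$, so that $\alpha$ is the distance from $\hat x$ to the set $y''=0$. For $\vartheta<\alpha/2$ we use $y_4^2/t_y^4\le t_y^{-2}\le1/\sin^2(\alpha-\vartheta)$. For larger $\vartheta$ we use $t_y^2=y_4^2+|\omega_\perp|^2\sin^2\vartheta$, which gives $y_4^2/t_y^4\le1/(4|\omega_\perp|^2\sin^2\vartheta)$. Therefore

$$T\le\frac{f_0}{2}\Big[\int_0^{\alpha/2}\frac{d\vartheta}{\sin^2(\alpha-\vartheta)}+\frac5{16}\int_{\alpha/2}^\pi\cot^2\frac\vartheta2\,d\vartheta\Big]=\frac{f_0}{2}\Big[\frac1t+\frac58\Big(\cot\frac\alpha4-\frac\pi2+\frac\alpha4\Big)\Big].$$

Finally, $\cot(\alpha/4)\le4/\alpha$, $\alpha\le\pi/2$ and $\sin^2\alpha/\alpha<0.725$. Hence

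$$t^2T\le\frac{f_0}{2}\Big[\frac52\frac{\sin^2\alpha}{\alpha}+t-\frac{15\pi}{64}t^2\Big]\le0.453\,(1.82+0.34)<1 .$$

This proves Eq. (5.2). Combining it with Eq. (3.1) and the straight line above, we obtain for a spherical cloud

$$v_c\simeq\frac{8}{3\pi}\frac{\hbar}{MR}\ln\frac R\xi .\tag{5.7}$$

No ring, pair, bent line or tangle has a lower Landau ratio at leading order.

## VI. Comparison with Earlier Calculations and Experiment

For $\xi\ll d\ll R_1$, Eq. (1.4) becomes $(\hbar/Md)\ln(d/\xi)$. This is the ratio of energy to momentum of a pair in a uniform gas [18], as it should be. Eq. (1.2) is smaller by the factor $\ln[4R/(\sqrt e\,d)]$, which grows without bound with the size of the cloud. That factor comes from the distant backflow, which Eq. (2.3) removes.

For a central vortex in an isotropic trap the two definitions of impulse agree at leading order, so the numerical solution in Ref. [4] provides a test. In the oscillator units used there, $C=2\times10^5$, $\mu=178.4$, $R=2\sqrt\mu$, $\xi=\mu^{-1/2}$ and $\hbar/M=2$. Our impulse is $(4\pi/3)(\mu/C)R=0.0998$, against the reported 0.0996. Eq. (1.3) gives $v_c=0.33$, against the reported 0.26 (numerical) and 0.30 (analytical).

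The MIT cloud [1,4] had $R_1=R_2=22.5\ \mu$m and $\xi\approx0.30\ \mu$m. The leading terms in Eq. (1.5) place its Landau velocity between 0.30 and 0.45 mm/s. Following Ref. [4], we may also apply the planar formula with $d$ equal to the 13 $\mu$m beam diameter. Eq. (1.4) then gives about 0.75 mm/s, compared with 0.4 mm/s in Ref. [4] and 1.6 mm/s measured. These figures are only indicative, since $L\approx4.3$.

## VII. Conclusion

We have made the Landau criterion a well-posed minimization over all states of a trapped condensate, including its edge. We solved it at leading order for every two-dimensional harmonic trap and for the sphere, and bounded it for every ellipsoid. For a symmetric pair, Eq. (1.4) replaces the estimate of Ref. [4], extends it to all separations and anisotropies, and identifies the most favorable separation.

Three questions are left open. We have not determined the constant inside the logarithm. For nonspherical three-dimensional traps Eq. (1.5) leaves a gap, largest when $R_1=R_2$. Finally, $v_c$ is an energetic threshold for the least favorable steady pattern. A particular beam must also overcome a nucleation barrier, so observed shedding speeds [1,2] can be considerably higher.
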